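\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tc}{t_{\rm cr}}
\newcommand{\z}{\zeta}
\newcommand{\w}{\omega}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Non-Intersecting Brownian Motions in Total Variation]{Boundary Asymptotics of Non-Intersecting Brownian Motions in Total Variation: Sharp Rates and Sharp Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

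\begin{document}

\begin{abstract}
We consider $n$ non-intersecting Brownian motions with arbitrary starting points near a boundary point of their limit shape. We determine, up to constants, the total variation distance between their finite-dimensional distributions and those of the Airy, Pearcey and transition processes, on windows containing about $k$ particles, where $k$ may grow with $n$. The answer is explicit in four inverse moments of the initial configuration and needs no regularity assumption. At a generic merging point the distance is of order $k^{5/4}n^{-1/4}$, so Pearcey universality holds jointly for $o(n^{1/5})$ particles and fails beyond that. This strengthens a theorem of Neuschel and Venker on correlation kernels in bounded windows.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $W$ be a standard Brownian motion on the $n\times n$ Hermitian matrices with inner product $\tr AB$. Given real numbers $X_1(0),\dots,X_n(0)$, let $X_1(t),\dots,X_n(t)$ be the eigenvalues of $\operatorname{diag}(X(0))+n^{-1/2}W(t)$. These are the \emph{non-intersecting Brownian motions} (NIBM), also called Dyson's Brownian motion. For large $n$ they fill a deterministic region of space-time. Its section at time $t$ is the support of the free convolution of $\mu_n=n^{-1}\sum_j\delta_{X_j(0)}$ with a semicircle law. For $x^*\notin\operatorname{supp}\mu_n$ put
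\[
m_j:=\int\frac{d\mu_n(s)}{(x^*-s)^j},\qquad \tc:=\frac1{m_2},\qquad x^*(t):=x^*+tm_1 .
\]
The boundary points of the region at positive times are the points $(x^*(\tc),\tc)$, see \cite{Biane,NV}.

The local limits at the boundary belong to one family. Let $Q_\tau(u)=(2\pi\tau)^{-1/2}e^{-u^2/2\tau}$ and, for a function $F$,
\begin{equation}\label{KF}
K^F_{\tau,\tau'}(u,v):=\frac1{(2\pi i)^2}\int_\Sigma d\z\int_\Gamma d\w\,\frac{F(\z)}{F(\w)}\,\frac{e^{-\tau'\z^2/2-v\z+\tau\w^2/2+u\w}}{\z-\w}-1(\tau>\tau')Q_{\tau-\tau'}(u-v).
\end{equation}
Here $\Sigma$ is the upward vertical line through a real point $M$. The contour $\Gamma$ consists of the rays from $M\pm\infty e^{i\pi/6}$ to $M$ and from $M$ to $M\pm\infty e^{-i\pi/6}$. For $\alpha\in\R$ and $\sigma\ge0$, not both zero, set
\[
\Phi_0(\z):=\alpha\z^3/3-\sigma\z^4/4,\qquad \mathbb K^{\alpha,\sigma}:=K^{\exp\Phi_0}.
\]
If $\sigma=0$ we require $2\alpha M>\max(\tau,\tau')$. Otherwise $M$ is arbitrary. By contour deformation, $\mathbb K^{1,0}_{2\tau,2\tau'}$ is the extended Airy kernel, $\mathbb K^{0,1}$ is the extended Pearcey kernel \cite{TW}, and $\mathbb K^{a,1}$ is the transition kernel of \cite{NV}.

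Neuschel and Venker \cite[Theorem 1.2]{NV} assume that $x^*=x_n^*$ is bounded and that, for some $L$,
\begin{equation}\label{NVass}
\liminf_{n}\mu_n([-L,L])>0,\qquad \limsup_n\int\frac{d\mu_n(s)}{|x^*-s|^5}<\infty .
\end{equation}
They show that the rescaled correlation kernel is asymptotic to the Airy, Pearcey or transition kernel according to whether $|I_n|$, where $I_n:=n^{1/4}m_3$, tends to infinity, tends to zero, or stays of order one. In the last two cases the arguments are confined to compact sets and the error includes a term $O(n^{-\epsilon})$ with $\epsilon<1/24$.

We ask how large the error really is, and how many particles the limit process describes at once. We answer both questions in total variation, without assuming \eqref{NVass}.

To do so we introduce a free length scale $r>0$ and put
\begin{equation}\label{bp}
b_j:=\frac r{x^*-X_j(0)},\qquad p_l:=\sum_jb_j^l=nr^lm_l .
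\end{equation}
The rescaled particles are
\begin{equation}\label{Y}
Y_j(\tau):=\frac{nr}t\bigl(X_j(t)-x^*(t)\bigr),\qquad \tau=nr^2\Bigl(\frac1\tc-\frac1t\Bigr)\in(-\infty,p_2).
\end{equation}
For $p_3=1$ or $p_4=1$ these are the edge and merging coordinates of \cite{NV} multiplied by $\tc/t=1-\tau/p_2$ (with time doubled at the edge). We compare $Y$ with the determinantal process with kernel $\mathbb K^{\alpha,\sigma}$. Define
\[
k:=|\alpha|+\sigma,\qquad \delta:=|p_3-\alpha|+|p_4-\sigma|+|p_5|+p_6 .
\]
The window $|\tau|,|u|\le k$ contains of the order of $k$ paths of the limit process. For times $\tau_1<\dots<\tau_N$ in $[-k,k]\cap(-\infty,p_2)$, consider the joint law of the point configurations $Y(\tau_m)\cap[-k,k]$, $m\le N$. Let $d_N$ be the supremum, over all such times, of its total variation distance from the corresponding law of the limit process.

\begin{thm}\label{main}
There are absolute constants $C,c,k_0>0$, and constants $C_N$ depending only on $N$, such that the following holds for all $n$, all starting points, all $x^*$ and $r$, and all $\alpha\in\R$, $\sigma\ge0$ with $k\ge1$.
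\begin{enumerate}
\item For every $N$ we have $d_N\le C_N\,\delta$.
\item If $k\ge k_0$ and $\delta\le c$, then $d_N\ge d_1\ge c\,\delta$.
\item We have $\sup_Nd_N\le e^{Ck}\delta$.
\end{enumerate}
\end{thm}

\begin{remark}\noindent
\begin{enumerate}
\item The constants in the first two parts do not depend on $k$, and no logarithm is lost. The critical time may tend to zero, and starting points may approach $x^*$.
\item Part (3) is uniform in the number of times, so on bounded windows the rate $\delta$ holds for the entire evolution. We expect that $C_N$ in part (1) can be taken independent of $N$, but we have not proved this.
\item The lower bound refers to the coordinates \eqref{Y}. We do not optimize over other changes of variables, such as a non-linear unfolding.
\end{enumerate}
\end{remark}

\subsection*{Airy, Pearcey and transition windows}
Let $a_l:=nm_l\,(nm_4)^{-l/4}$ and $\lambda:=(nm_4)^{1/4}r$, so that $p_l=a_l\lambda^l$ and $a_3=m_4^{-3/4}I_n$. There are three natural choices of $(\alpha,\sigma)$, the first for $a_3\neq0$. In each of them $k$ is an increasing function of $r$, and we define an error $\delta^*(k)$:
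\[
\begin{array}{lll}
\text{Airy:}&(\alpha,\sigma)=(p_3,0),&\delta^*(k):=(k/|a_3|)^{4/3},\\[2pt]
\text{Pearcey:}&(\alpha,\sigma)=(0,p_4),&\delta^*(k):=|a_3|k^{3/4}+|a_5|k^{5/4}+a_6k^{3/2},\\[2pt]
\text{transition:}&(\alpha,\sigma)=(p_3,p_4),&\delta^*(k):=|a_5|\lambda^5+a_6\lambda^6,\quad k=|a_3|\lambda^3+\lambda^4 .
\end{array}
\]

\begin{cor}\label{cor1}
There is an absolute constant $c_1>0$ such that in each of the three cases, if $\delta^*(k_0)\le c_1$, then
\[
c_1\min\{1,\delta^*(k)\}\le d_N\le C_N\min\{1,\delta^*(k)\}\qquad\text{for all }k\ge k_0 .
\]
The upper bound holds for all $k\ge1$ without any condition. Under \eqref{NVass}, the transition process satisfies, along the whole boundary,
\begin{equation}\label{unif}
d_N=O\Bigl(n^{-1/4}\min\bigl\{k^{5/4},(k/|I_n|)^{5/3}\bigr\}\Bigr).
\end{equation}
\end{cor}

So if $|a_3|\to\infty$, the Airy line ensemble is a valid approximation exactly when $k=o(|a_3|)$. Since $a_5^2\le a_6$, Pearcey universality needs only $a_3\to0$ and $a_6\to0$. Under \eqref{NVass} the corollary gives the following exact orders, capped at $1$.
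\[
\begin{array}{llll}
\text{boundary point}&\text{limit}&\text{order of }d_N&d_N\to0\text{ iff}\\\hline
m_3=0,\ |m_5|\asymp1&\text{Pearcey}&k^{5/4}n^{-1/4}&k=o(n^{1/5})\\
m_3=m_5=0,\ m_6\asymp1&\text{Pearcey}&k^{3/2}n^{-1/2}&k=o(n^{1/3})\\
|m_3|\asymp1&\text{Airy}&k^{4/3}n^{-1/3}&k=o(n^{1/4})\\
|m_3|\asymp|m_5|\asymp1&\text{transition}&k^{5/3}n^{-2/3}&k=o(n^{2/5})
\end{array}
\]
In particular, the transition process is a better approximation than the Airy line ensemble even at a regular edge.

We also record the consequence for the kernels, in exactly the normalization of \cite{NV}.

\begin{cor}\label{cor2}
For $u,v,\tau_1,\tau_2$ in compact sets, the three statements of \cite[Theorem 1.2]{NV} hold without \eqref{NVass}, with errors
\begin{enumerate}
\item $O(a_3^{-4/3})$ for the Airy kernel, if $a_3\to+\infty$;
\item $O(|a_3|+|a_5|+a_6)$ for the Pearcey kernel, if $a_3\to0$ and $a_6\to0$;
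\item $O(|a_5|+a_6)$ for the kernel $\mathbb K^{a_3,1}$, if $a_3$ is bounded and $a_6\to0$.
\end{enumerate}
Under \eqref{NVass} these errors are $O(I_n^{-4/3})$, $O(|I_n|+n^{-1/4})$ and $O(n^{-1/4})$.
\end{cor}

The parameter $a_3$ is the one produced by the expansion in \cite[Section 4]{NV}. The formula displayed there differs from it by a factor $6^{3/4}$.

\subsection*{Related work and method}
Airy and Pearcey limits for deformed Gaussian ensembles and NIBM on bounded windows were also obtained in \cite{CP,CNV,Rahman}, for Wigner-type matrices at a cusp in \cite{EKS}, and at regular edges for all $\beta>0$ in \cite{HXX}. Quantitative comparisons on growing sets are known for the circular unitary ensemble \cite{MM}, for counting functions of the classical unitary ensembles \cite{CT}, and for the top particles of equilibrium Dyson Brownian motion \cite{Landon}. The first two rely on Hermitian kernels, and the Pearcey kernel is not Hermitian. We know of no earlier total variation bound at a merging point. The encoding of the initial data by a canonical product, and a time change like \eqref{Y}, appear for unscaled limits in \cite{KT,AL}.

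A direct comparison of Fredholm series loses a factor that is at least exponential in $k$. Instead we interpolate between the two kernels and differentiate the law. Multiplying $F$ by $e^{\epsilon\z^j}$ is a symmetry of the dynamics. We cut this symmetry off outside the window, in the spirit of Mermin--Wagner arguments. The derivative of $\E O$, for an observable $O$, then becomes a sum of jumps of time derivatives of the covariance between $O$ and one smooth linear statistic. Gaussian calculus on matrices bounds these jumps independently of $k$.

Section \ref{s2} collects the formulas and a priori estimates. Section \ref{s3} proves a rough bound for general perturbations, and Section \ref{s4} the sharp bound for monomials. Theorem \ref{main} is proved in Section \ref{s5} and the corollaries in Section \ref{s6}.

\section{Preliminaries}\label{s2}

Let $\mathcal E(w):=(1+w)e^{-w+w^2/2}$ and
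\[
F(\z):=\prod_j\mathcal E(b_j\z),\qquad \Phi(\z):=\log F(\z)=\sum_{l\ge3}(-1)^{l-1}p_l\frac{\z^l}l,\qquad \beta:=\max_j|b_j| .
\]
By reflection we may assume $\alpha\ge0$. We fix $M=20$. We call $F$ \emph{admissible} if the $b_j$ are distinct and non-zero and
\[
\beta\le\beta_0,\qquad k\ge k_1,\qquad |p_3-\alpha|+|p_4-\sigma|\le1,
\]
where $\beta_0$ is a small and $k_1$ a large absolute constant. In Sections \ref{s2}--\ref{s4}, $F$ is admissible. Then $T:=p_2$ satisfies $T\ge k/(4\beta)\ge4k$. Constants $C$ are absolute, and $C$ and $C_N$ may change from line to line.

\begin{lemma}\label{contour}
We have $|F(\z)|\le e^{Ck-2k|\z|^2}$ on $\Sigma$ and $|F(\w)|\ge e^{-Ck+2k|\w|^2}$ on $\Gamma$. At $\w_0=M+2iM$ we have $|\Phi'(\w_0)|\le Ck$ and $\Im\Phi'(\w_0)\ge10k\,\Im\w_0$.
\end{lemma}

\begin{proof}
On $|\z|\le5M$, $\Phi$ and its first two derivatives differ from those of $\Phi_0$ by $O(1+\beta k)$. Since $\Im\Phi_0'(\w_0)/\Im\w_0=2M\alpha+M^2\sigma$, the last claim follows.

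With $\tilde b_j=b_j/(1+Mb_j)$ we have
\[
F(M+w)=F(M)\,e^{\Phi'(M)w+\Phi''(M)w^2/2}\prod_j\mathcal E(\tilde b_jw).
\]
Let $\rho=|w|$ and $S(\rho)=\sum_j\tilde b_j^4\rho^2/(1+\tilde b_j^2\rho^2)$. Since $w(\log\mathcal E)'(w)=w^3/(1+w)$, along the rays we get
\begin{align*}
\partial_\rho\log|F|&=-\rho\bigl(\Phi''(M)+S(\rho)\bigr)&&\text{on }\Sigma,\\
\partial_\rho\log|F|&\ge-|\Phi'(M)|+\tfrac\rho2\bigl(\Phi''(M)+\tfrac12S(\rho)\bigr)&&\text{on }\Gamma .
\end{align*}
The function $S$ increases. So for $\rho\ge4M$,
\[
\Phi''(M)+\tfrac12S(\rho)\ge2M\alpha-3M^2\sigma+8M^2\sigma-O(1+\beta k)\ge20k .
\]
Now integrate in $\rho$.
\end{proof}

\subsection*{The matrix process}
Put $\gamma=p_1/T$, $\xi_j=-T/b_j$ and $H(\theta)=\operatorname{diag}(\xi)+W(\theta)-\gamma\theta$. By Brownian scaling, $Y$ has the law of the spectrum of $H$ in the coordinates
\begin{equation}\label{coord}
\tau=T-T^2/\theta,\qquad u=Tx/\theta .
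\end{equation}
Let $\mathcal F_\theta$ be the filtration of $H$, and
\[
D_\theta(z):=e^{-\gamma z-\gamma^2\theta/2}\det(z-H(\theta)),\qquad g_\theta:=D_\theta'/D_\theta=\tr(z-H(\theta))^{-1}-\gamma .
\]
Then $D_0(T\z)=D_0(0)F(\z)e^{-T\z^2/2}$. The functions
\[
\phi_a(\theta,x):=Q_\theta(x-\xi_a),\qquad \psi_a(\theta,x):=e^{-\theta\partial^2/2}\frac{D_0(x)}{(x-\xi_a)D_0'(\xi_a)}
\]
are biorthogonal and solve the forward and the backward heat equation, respectively. Moreover $\det\psi_a(\theta,x_i)$ is a constant times $\Delta(x)e^{-\gamma\sum x_i-n\gamma^2\theta/2}$, where $\Delta$ is the Vandermonde determinant. By the Karlin--McGregor and Eynard--Mehta formulas (see \cite{KT}), the spectrum of $H$ is determinantal with kernel
\begin{equation}\label{calK}
\mathcal K(\theta,x;\theta',y)=\sum_a\phi_a(\theta,x)\psi_a(\theta',y)-1(\theta>\theta')Q_{\theta-\theta'}(x-y).
\end{equation}
Two further solutions of the forward and backward equations are
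\[
\phi^\w(\theta,x):=\sqrt{T/\theta}\,e^{-x^2/2\theta+u\w+\tau\w^2/2},\qquad \psi^\z(\theta,x):=\sqrt{T/\theta}\,e^{x^2/2\theta-u\z-\tau\z^2/2}.
\]
Writing $e^{-\theta\partial^2/2}$ as a Gaussian integral over a vertical line and taking residues, we get
\begin{equation}\label{dbl}
\sum_a\phi_a\otimes\psi_a=\frac1{(2\pi i)^2}\int_\Sigma d\z\int_\Gamma d\w\,\frac{F(\z)}{F(\w)}\frac{\phi^\w\otimes\psi^\z}{\z-\w}.
\end{equation}
The change of variables \eqref{coord} and conjugation by $e^{x^2/2\theta}$ map the heat kernel to itself. Hence \emph{$Y$ has exactly the kernel $K^F$}. By continuity this remains true for coinciding starting points.

\subsection*{Derivatives of the law}
Let $\varepsilon\le1/4$ be the absolute constant to be fixed in Proposition \ref{rough}. Fix times $\tau_1<\dots<\tau_N$ with $|\tau_m|\le\varepsilon k/2$, and let $\mathcal W=\{\tau_1,\dots,\tau_N\}\times[-k,k]$. In the coordinates $(\theta,x)$ this set lies in $|\theta-T|\le\varepsilon k$, $|x|\le2k$.

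For smooth $h\colon\mathcal W\to[-1,0]$ vanishing near the endpoints, let $O_h$ be the product of $1+h$ over the points of a configuration. The span of the $O_h$ is an algebra that generates the $\sigma$-field. Every bounded kernel $K$ on $\mathcal W$ defines a finite signed measure $P_K$ on configurations by $P_K(O_h)=\det(1+Kh)$. By Hadamard's inequality, $K\mapsto P_K$ is analytic from the supremum norm to the total variation norm $\|\cdot\|$. This remains true if each configuration is weighted by a constant to the power of its cardinality.

For a function $\eta$ on $\Sigma\cup\Gamma$ put $\|\eta\|_*:=\sup|\eta(\z)|e^{-k|\z|^2/2}$. Let $R_\eta$ be the double integral in \eqref{KF} with the extra factor $\eta(\z)-\eta(\w)$. By Lemma \ref{contour},
\begin{equation}\label{Rbound}
|R_\eta|\le e^{Ck}\|\eta\|_*\qquad\text{for }|\tau|,|\tau'|,|u|,|v|\le k .
\end{equation}
The objects to be estimated are the signed measures
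\[
\D_\eta:=\frac d{d\epsilon}\Big|_{\epsilon=0}P_{K^F+\epsilon R_\eta},\qquad \D_j:=\D_{\z^j}.
\]
They are unchanged by conjugation, so we may compute them in the coordinates $(\theta,x)$.

For $O=O_h$ let $h_m$ be the restriction of $h$ to the $m$-th time, and define the operators
\[
U:=(1+h_1)Q_{\theta_2-\theta_1}(1+h_2)\cdots Q_{\theta_N-\theta_{N-1}}(1+h_N),\qquad V:=U-Q_{\theta_N-\theta_1}.
\]
The heat kernel part of \eqref{calK} is strictly triangular in time. Factoring it out gives, for \emph{any} finite families of forward solutions $\phi_a$ and backward solutions $\psi_a$ in \eqref{calK},
\begin{equation}\label{Gram}
\det(1+\mathcal Kh)=\det\bigl(\delta_{ab}+\langle\phi_a(\theta_1),V\psi_b(\theta_N)\rangle\bigr),
\end{equation}
where the pairing is bilinear. For our biorthogonal families the matrix on the right is $\mathsf G:=(\langle\phi_a,U\psi_b\rangle)$, and $\det\mathsf G=\E O$.

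\subsection*{The Stieltjes transform}
If $g$ is a real constant plus the Stieltjes transform of a finite measure, then for non-real $z,w$,
\begin{equation}\label{Herg}
|g(z)-g(w)|\le|z-w|\Bigl(1+\frac{|z-w|}{|\Im z|}\Bigr)\frac{|\Im g(w)|}{|\Im w|}.
\end{equation}
This follows from $|w-x|\le|z-x|(1+|z-w|/|\Im z|)$ for real $x$.

The identity behind the next lemma is a case of the Giambelli formula for ratios of characteristic polynomials \cite{BOS,ASW}. We include a direct proof.

\begin{lemma}\label{conc}
For $y=\Im z\ne0$ we have $\E|g_\theta(z)-\E g_\theta(z)|^2\le1/(4y^2)$ and $\E\exp(y^2|g_\theta(z)-\E g_\theta(z)|^2/2)\le2$.
\end{lemma}

\begin{proof}
The eigenvalues $x_i$ of $H(\theta)$ form a polynomial ensemble: their density is proportional to $\Delta(x)\det w_a(x_i)$ for some functions $w_a$. For any such ensemble, the correlation kernel defines a projection $\Pi$ onto the polynomials of degree less than $n$, and
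\[
\operatorname{Cov}\Bigl(\sum f(x_i),\sum\tilde f(x_i)\Bigr)=\tr\bigl(\Pi f(1-\Pi)\tilde f\,\Pi\bigr).
\]
By Cramer's rule and Andr\'eief's identity,
\begin{equation}\label{Lag}
\Pi f\text{ is the expectation of the Lagrange interpolant of $f$ at }x_1,\dots,x_n .
\end{equation}
Let $f_z(x)=1/(z-x)$ and $P_z=\Pi f_z$. By \eqref{Lag},
\[
\mathcal R(z,w):=\E\prod_i\frac{z-x_i}{w-x_i}=1+(z-w)P_w(z).
\]
If $\deg p<n$, then $(1-\Pi)f_wp=p(w)(1-\Pi)f_w$. So for $f=f_z$, $\tilde f=f_w$ the operator in the trace has rank one, and the covariance equals
\[
\bigl[\Pi f_z(f_w-P_w)\bigr](w)=\frac{P_z(w)-P_w(z)}{w-z}-P_w(z)P_z(w)=\frac{\mathcal R(z,w)\mathcal R(w,z)-1}{(z-w)^2}.
\]
For $w=\bar z$ this is $(1-|\mathcal R(z,\bar z)|^2)/(4y^2)\le1/(4y^2)$.

Tilting by $\exp(t\sum\Re f_z(x_i))$ gives another polynomial ensemble. So the logarithmic moment generating function of $\Re g_\theta(z)$ has second derivative at most $1/(4y^2)$ everywhere. The same holds for $\Im g_\theta(z)$, and the second claim follows.
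\end{proof}

To locate the mean we use the method of characteristics, as in \cite{HL}.

\begin{lemma}\label{mean}
Let $\Im\w>0$, $\nu:=g_0(T\w)=\Phi'(\w)/T-\w$ and $z:=T\w+\theta\nu=\frac\theta T(\Phi'(\w)-\tau\w)$. If $|\Im\nu|\,\Im z\ge3$, then
\[
|\E g_\theta(z)-\nu|\le\frac C{|\Im\nu|(\Im z)^2}.
\]
\end{lemma}

\begin{proof}
Let $\bar g=\E g$. It\^o's formula gives $\partial_s\bar g_s+\bar g_s\bar g_s'=-\frac12\partial_z\E(g_s-\bar g_s)^2$. By Lemma \ref{conc} and Cauchy's estimate, the right side is at most $|\Im z|^{-3}$ in modulus.

Solve $\dot w=\bar g_s(w)$ with $w(0)=T\w$, and let $y(s)=\Im z+|\Im\nu|(\theta-s)$. As long as $\Im w\ge y/2$, two integrations give
\[
|\bar g_s(w(s))-\nu|\le\frac4{|\Im\nu|\,y(s)^2},\qquad |w(s)-T\w-s\nu|\le\frac4{|\Im\nu|^2y(s)}\le\frac49\,y(s).
\]
So these bounds hold up to $s=\theta$. Now pass from $w(\theta)$ to $z$ by \eqref{Herg}.
\end{proof}

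Take $\w=\w_0$ and $|\theta-T|\le k$, so that $|\tau|\le2k$. By Lemma \ref{contour} we have $|\Im\nu|\ge1$, $|\nu|\le C$, $\Im z\ge k$ and $|z|\le Ck$. Lemma \ref{mean} and \eqref{Herg} then give
\begin{equation}\label{apriori}
|\E g_\theta(i\rho)|\le C\rho/k\qquad(\rho\ge k,\ |\theta-T|\le k).
\end{equation}

\section{A rough bound for general perturbations}\label{s3}

\begin{prop}\label{rough}
If $\varepsilon$ is a small enough absolute constant, then $\|\D_\eta\|\le e^{Ck}\|\eta\|_*$ for all $N$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the derivative of $P_{\mathcal K}$ in the direction $\phi^\w\otimes\psi^\z$. By \eqref{dbl} and Lemma \ref{contour} it suffices to prove
\begin{equation}\label{Bgoal}
\|\mathcal B\|\le e^{Ck+k|\w|^2+k|\z|^2}.
\end{equation}
At the times in question, $|\phi^\w(x)|\le2e^{2x^2/k+k|\w|^2}$ and $|\psi^\z(x)|\le2e^{2x^2/k+k|\z|^2}$.

\smallskip\noindent\textbf{Step 1: a path representation.}
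Apply \eqref{Gram} with the additional pair $\epsilon\phi^\w,\psi^\z$ and expand the bordered determinant. For $O=O_h$,
\[
\mathcal B(O)=\langle\phi^\w,V\psi^\z\rangle\,\E O-\iint(V^t\phi^\w)(y)\,Z^O(x,y)\,(V\psi^\z)(x)\,dx\,dy,
\]
where $Z^O(x,y)=\sum_{a,b}\psi_b(\theta_N,y)(\adj\mathsf G)_{ba}\phi_a(\theta_1,x)$. Andr\'eief's identity gives
\[
Z^O(x,y)=\frac1{(n-1)!^2}\iint\det\phi(\hat x,x)\,\det U(\hat x_i,\hat y_j)\,\det\psi(\hat y,y)\,d\hat x\,d\hat y,\qquad \hat x,\hat y\in\R^{n-1}.
\]
Let $\pi$ be the symmetric eigenvalue density of $H(\theta_1)$. Under $\E_{\hat x}$, let $\hat X$ be the spectrum of an $(n-1)\times(n-1)$ Hermitian Brownian motion with drift $-\gamma$, started from $\hat x$ at time $\theta_1$. Define $\hat D_\theta$ from it as $D_\theta$ was defined from $H$. By the Karlin--McGregor formula,
\[
Z^O(x,y)=n\int\frac{\pi(\hat x,x)}{\hat D_{\theta_1}(x)}\,\E_{\hat x}\bigl[O(\hat X)\hat D_{\theta_N}(y)\bigr]\,d\hat x .
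\]
Let $Z(x,y)$ be this expression with $O=1$ and with absolute values on both $\hat D$'s. We show in Step 2 that, for any $\varepsilon\le1/4$,
\begin{equation}\label{Zb}
Z(x,y)\le e^{C\rho^2/k},\qquad\rho:=\max(k,|x|,|y|).
\end{equation}

Let $\mathbb Q$ be the law of a Brownian path $B$ on $[\theta_1,\theta_N]$ with Lebesgue initial measure. Then
\[
\langle\phi,V\psi\rangle=\mathbb Q\bigl[\phi(B_{\theta_1})(O(B)-1)\psi(B_{\theta_N})\bigr],
\]
and $O(B)=1$ unless $B$ meets $[-2k,2k]$. Since $O$ is multiplicative, $O(\hat X)(O(B)-1)(O(B')-1)$ is a signed sum of four values of $O$ at unions of $\hat X$, $B$ and $B'$. The first term of $\mathcal B(O)$ is similar. Thus $\mathcal B(O)$ is the integral of $O$ against a signed measure that does not depend on $h$. By \eqref{Zb} its mass is at most $e^{Ck+k|\w|^2+k|\z|^2}(\mathcal I+\mathcal I^2)$, where
\[
\mathcal I=\mathbb Q\bigl[e^{C(B_{\theta_1}^2+B_{\theta_N}^2)/k};\ B\text{ meets }[-2k,2k]\bigr].
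\]
On this event both endpoints are at most $2k+2\sup_\theta|B_\theta-B_{\theta_1}|$ in modulus, and $\theta_N-\theta_1\le2\varepsilon k$. So $\mathcal I\le e^{Ck}$ for small $\varepsilon$, which gives \eqref{Bgoal}.

\smallskip\noindent\textbf{Step 2: proof of \eqref{Zb}.}
Let $D$ be $e^{-\gamma z}$ times a polynomial with real zeros $x_j$, and let $\kappa=\rho|D'/D|(i\rho)$. Then $\sum_j\rho^2|i\rho-x_j|^{-2}\le\kappa$. With $w_j=(z-i\rho)/(i\rho-x_j)$,
\[
\log\Bigl|\frac{D(z)}{D(i\rho)}\Bigr|=\Re\Bigl((z-i\rho)\frac{D'}D(i\rho)\Bigr)+\sum_j\bigl(\log|1+w_j|-\Re w_j\bigr).
\]
Each summand is at most $|w_j|^2/2$. Its mean over $z\in[\rho,2\rho]$, or over $z\in[-2\rho,-\rho]$, is at least $-C\rho^2|i\rho-x_j|^{-2}$; use Taylor's formula if $|x_j|\ge10\rho$ and integrability of the logarithm otherwise. With Jensen's inequality we obtain, for either interval $I$,
\begin{equation}\label{Remez}
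\sup_{|z|\le3\rho}|D(z)|\le e^{C\kappa}|D(i\rho)|,\qquad \int_I|D|^2\ge\rho\,e^{-C\kappa}|D(i\rho)|^2 .
\end{equation}

Fix $\hat x$ and write $\pi(\hat x,x)=S(x)\hat D_{\theta_1}(x)^2$. By Weyl's integration formula, $\pi/\Delta^2$ is an average of Gaussian densities over the unitary group. Hence $S(x)e^{x^2/2\theta_1}$ is log-convex. It follows that on at least one of the two intervals, $S(x')\ge e^{-C\rho^2/k}S(x)$ for all $x'$. With \eqref{Remez}, and $\hat\kappa$ the value of $\kappa$ for $\hat D_{\theta_1}$,
\[
\frac{\pi(\hat x,x)}{|\hat D_{\theta_1}(x)|}\le\frac{e^{C\rho^2/k+C\hat\kappa}}{\rho\,|\hat D_{\theta_1}(i\rho)|}\int_{-2\rho}^{2\rho}\pi(\hat x,x')\,dx' .
\]

Suppose $H(\theta_1)$ has spectrum $(\hat x,x')$ with $|x'|\le2\rho$, and let $\mathsf e$ be a unit eigenvector for $x'$. Realize $\hat X$ by compressing $H(\theta)$ to $\mathsf e^\perp$. Then $\hat D_\theta(z)/D_\theta(z)=\mathsf e^*(z-H(\theta))^{-1}\mathsf e$. With $\kappa_\theta=\rho|g_\theta(i\rho)|$ we get
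\[
|\hat D_{\theta_N}(y)|\le|\hat D_{\theta_N}(y+i\rho)|\le\rho^{-1}|D_{\theta_N}(y+i\rho)|\le\rho^{-1}e^{C\kappa_{\theta_N}}|D_{\theta_N}(i\rho)| .
\]
Also $|\hat D_{\theta_1}(i\rho)|\ge|D_{\theta_1}(i\rho)|/(3\rho)$ and $\hat\kappa\le\kappa_{\theta_1}+1$, and at most $5\kappa_{\theta_1}$ eigenvalues lie in $[-2\rho,2\rho]$. Therefore
\[
Z(x,y)\le e^{C\rho^2/k}\,\E\Bigl[e^{C(\kappa_{\theta_1}+\kappa_{\theta_N})}\Bigl|\frac{D_{\theta_N}(i\rho)}{D_{\theta_1}(i\rho)}\Bigr|\Bigr].
\]

By It\^o's formula, $d\log D_\theta(i\rho)=d\mathcal M-\frac12g_\theta(i\rho)^2d\theta$, where $\mathcal M$ is a martingale with $d\langle\Re\mathcal M\rangle\le\rho^{-1}|g_\theta(i\rho)|\,d\theta$. The exponential supermartingale and Jensen's inequality in time give
\[
\E\Bigl|\frac{D_{\theta_N}(i\rho)}{D_{\theta_1}(i\rho)}\Bigr|^2\le C\sup_{\theta_1\le\theta\le\theta_N}\E\,e^{10k|g_\theta(i\rho)|^2}.
\]
By Lemma \ref{conc} and \eqref{apriori}, both this quantity and $\E e^{C\kappa_\theta}$ are at most $e^{C\rho^2/k}$. H\"older's inequality gives \eqref{Zb}.
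\end{proof}

\section{A sharp bound for monomials}\label{s4}

This section contains the main estimate, in which $k$ does not appear.

\begin{prop}\label{sharp}
For $1\le j\le k$ and every observable $O$ on $\mathcal W$ we have $|\D_j(O)|\le C_N^j(\E O^2)^{1/2}$.
\end{prop}

By density it suffices to treat $O$ in the span of the $O_h$. Let $f\in C_c^\infty(\R)$ equal $x^j$ on $[-3k,3k]$, and put
\[
\Theta(H):=\tr f(H),\qquad \varphi(\theta):=\E\bigl[O\,\Theta(H(\theta))\bigr].
\]

\begin{lemma}\label{jump}
The function $\varphi$ is smooth between the times $\theta_m$, and all its derivatives have one-sided limits. Those of order $l>j$ have no jumps. Moreover,
\[
T^j\,\D_j(O)=\sum_{m=1}^N\bigl(\mathcal T(\theta_m+)-\mathcal T(\theta_m-)\bigr),\qquad \mathcal T(\theta):=\sum_{l=0}^j\frac{(-\theta)^l}{l!}\varphi^{(l)}(\theta).
\]
\end{lemma}

\begin{proof}
By linearity let $O=O_h$. For a differential operator $A$ and $\theta\notin\{\theta_m\}$, define
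\[
\langle A\rangle_\theta:=\sum_{a,b}(\adj\mathsf G)_{ba}\,\langle\phi_a,U_{<\theta}\,A\,U_{>\theta}\psi_b\rangle,
\]
where $A$ is inserted into the product $U$ at time $\theta$. For $\theta$ outside $[\theta_1,\theta_N]$ we first extend $U$ by a heat kernel. Then
\[
\langle f\rangle_\theta=\varphi(\theta),\qquad \partial_\theta\langle A\rangle_\theta=\langle\ad A\rangle_\theta,\qquad \ad A:=[\tfrac12\partial^2,A].
\]
The jump of $\langle A\rangle_\theta$ at $\theta_m$ is obtained by putting $[h_m,A]$ in place of $1+h_m$. So it depends only on the coefficients of $A$ on $[-2k,2k]$. There $\ad^lf=\ad^lx^j$, which vanishes for $l>j$. This proves the claims on $\varphi^{(l)}=\langle\ad^lf\rangle$.

The operator $q_\theta=x-\theta\partial$ commutes with the heat flow, and
\[
q_\theta\psi^\z=T\z\,\psi^\z,\qquad q_\theta^t\phi^\w=T\w\,\phi^\w,\qquad q_\theta^j=\sum_{l\le j}\frac{(-\theta)^l}{l!}\ad^lx^j .
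\]
So by \eqref{dbl},
\begin{equation}\label{Rj}
T^jR_{\z^j}=\sum_a\bigl(\phi_a\otimes q^j\psi_a-(q^j)^t\phi_a\otimes\psi_a\bigr).
\end{equation}
By \eqref{Gram}, the corresponding variation of $\mathsf G_{ab}$ is $\langle\phi_a,(Uq_{\theta_N}^j-q_{\theta_1}^jU)\psi_b\rangle$. Hence $T^j\D_j(O)$ is the total increment of the piecewise constant function $\theta\mapsto\langle q_\theta^j\rangle_\theta$. Its jumps are those of $\mathcal T$.
\end{proof}

Next we bound derivatives of $\Theta$. Let $(E_\iota)$ be an orthonormal basis of the Hermitian matrices, and let $\mathcal L=\frac12\sum_\iota\partial_{E_\iota}^2-\gamma\partial_{\rm Id}$ be the generator of $H$. Write $\nabla^a$ for the tensor of derivatives of order $a$, and $|\cdot|$ for its Hilbert--Schmidt norm. For a smooth function $P$, the Hermite expansion reads
\begin{equation}\label{Herm}
\E|P(H+W(s))|^2=\sum_{a\ge0}\frac{s^a}{a!}\,\bigl|\E\nabla^aP(H+W(s))\bigr|^2 .
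\end{equation}

\begin{lemma}\label{tensor}
Let $G=(z-H)^{-1}$, $y=|\Im z|$, $a\ge1$, $b\ge0$ and $m=a+2b$. For every integer $\kappa\ge\max(m,\,y|\tr G-\gamma|)$,
\[
|\nabla^a\mathcal L^b\tr G|\le C^m\sqrt{a!}\;b!\;\kappa^{m/2}y^{-m-1}.
\]
\end{lemma}

\begin{proof}
Put $\mathsf g_1=\tr G-\gamma$ and $\mathsf g_l=\tr G^l$ for $l\ge2$. We use $\partial_EG=GEG$ and the contraction rules $\sum_\iota E_\iota AE_\iota=\tr A\cdot{\rm Id}$ and $\sum_\iota\tr(AE_\iota)\tr(BE_\iota)=\tr AB$. They give
\[
\mathcal L\mathsf g_l=\frac l2\sum_{i=1}^{l+1}\mathsf g_i\mathsf g_{l+2-i},\qquad \sum_\iota\partial_{E_\iota}\mathsf g_l\,\partial_{E_\iota}\mathsf g_{l'}=ll'\,\mathsf g_{l+l'+2}.
\]
So $\mathcal L^b\mathsf g_1$ is a polynomial in the $\mathsf g_l$ whose coefficients are non-negative and independent of $n$ and $\gamma$.

Differentiate it $a$ times and contract with the complex conjugate. Every trace formed by the contraction contains both $G$ and $G^*$. Hence $|\nabla^a\mathcal L^b\tr G|^2$ is a polynomial, again with non-negative coefficients independent of $n$ and $\gamma$, in $\mathsf g_1$, $\bar{\mathsf g}_1$ and the traces $\tr G^lG^{*l'}$ with $l+l'\ge2$. Since $\tr GG^*=|\Im\mathsf g_1|/y$, these variables are bounded in modulus by $\kappa/y$ and $\kappa y^{-l-l'}$.

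These bounds are attained when $H$ is the $\kappa\times\kappa$ zero matrix, $\gamma=0$, and $z$ is the real number $y$. It therefore suffices to treat that case. There $\tr G=\sum_l y^{-l-1}\tr H^l$, and only $l=m$ contributes. With $W=W(1)$ of size $\kappa$ we get
\[
\nabla^a\mathcal L^b\tr G=y^{-m-1}\,b!\;\E\nabla^a\tr W^m .
\]
By \eqref{Herm} and the Poincar\'e inequality,
\[
\frac1{a!}|\E\nabla^a\tr W^m|^2\le\operatorname{Var}\tr W^m\le m^2\,\E\tr W^{2m-2}\le(C\kappa)^m .
\]
The last step uses the standard bound $\E\|W\|_{\rm op}^{2m}\le(C\kappa)^m$ for $m\le\kappa$.
\end{proof}

The resulting bounds on $\varphi^{(l)}$ blow up at the observation times. The next lemma removes this, using the absence of jumps.

\begin{lemma}\label{Taylor}
Let $\mathcal S\subset\R$ have $N$ points. Let $\varphi^{(j+1)}$ be smooth on $(-1,1)$, with
\[
|\varphi^{(l)}(t)|\le A\,l!\,\min\{1,\dist(t,\mathcal S)\}^{-l/2}\qquad\text{for }j<l\le3^N(j+1).
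\]
Then $|\varphi^{(j+1)}|\le A\,(j+1)!\,C_N^{j}$ on $[-\frac12,\frac12]$.
\end{lemma}

\begin{proof}
Let $e_i(t)$ be the minimum of $1/(2N)$ and the distance from $t$ to its $i$-th nearest point of $\mathcal S$. Thus $e_{N+1}=1/(2N)$. We show by induction on $i\le N+1$ that
\[
|\varphi^{(l)}(t)|\le A\,C_N^j\,l!\,e_i(t)^{-l/2}\qquad\text{for }j<l\le3^{N+1-i}(j+1),\quad|t|<1-\frac{i-1}{4N}.
\]
The case $i=1$ is the hypothesis, and $i=N+1$ is the claim.

Let $e=e_{i+1}(t)$. The interval $(t-e,t+e)$ contains at most $i$ points of $\mathcal S$. So one of its open halves, say $(t,t+e)$, contains at most $i-1$. Then $e_i(t+s)\ge s$ for $0<s\le e/2$. Taylor's formula at $t+e/2$ and the induction hypothesis give
\[
\frac{|\varphi^{(l)}(t)|}{AC_N^j}\le\sum_{a=0}^l\frac{(l+a)!}{a!}\Bigl(\frac e2\Bigr)^{(a-l)/2}+\frac{(2l+1)!}{l!}\int_0^{e/2}s^{-1/2}ds\le C^l\,l!\,e^{-l/2}.
\]
Since $l\le3^N(j+1)$, the factor $C^l$ is absorbed into $C_N^j$.
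\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\E O^2=1$ and $L=2\cdot3^N(j+1)+2$, so that $L\le C_Nk$. Choose $\chi\in C_c^\infty(-4,4)$ with $\chi=1$ on $[-3,3]$ and $|\chi^{(l)}|\le(CL)^l$ for $l\le L+1$ \cite[Theorem 1.4.2]{Ho}. Take $f(x)=\chi(x/k)x^j$. Then $|f^{(l)}|/l!\le C^Lk^{j-l}$ for $l\le L+1$.

Let $\tilde f(x+iy)$ be $\sum_{l\le L}f^{(l)}(x)(iy)^l/l!$ times a fixed smooth cutoff in $y/k$. Then $\tilde f$ is supported in $|z|\le5k$, $|y|\le k$, and
\begin{equation}\label{HS}
|\bar\partial\tilde f|\le C^Lk^{j-1}(|y|/k)^L,\qquad \Theta(H)=-\frac1\pi\int\bar\partial\tilde f(z)\,\tr(z-H)^{-1}d^2z .
\end{equation}
By \eqref{Herg}, $|y|\,|g_\theta(z)|\le Ck|g_\theta(ik)|$ on this support. So Lemma \ref{tensor} applies with $\kappa=\lceil C_Nk(1+|g_\theta(ik)|)\rceil$. By Lemma \ref{conc} and \eqref{apriori}, $\E(1+|g_\theta(ik)|)^L\le C_N^L$. Hence, for $|\theta-T|\le k$, $a\ge1$ and $a+2b<L$,
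\begin{equation}\label{Thb}
\bigl(\E|\nabla^a\mathcal L^b\Theta(H(\theta))|^2\bigr)^{1/2}\le C_N^j\sqrt{a!}\;b!\;k^{j-a/2-b}.
\end{equation}

In the definition of $\varphi$, replace $O$ by $O-\E[O|\mathcal F_{T-k}]$. This changes $\varphi$ by a function that is smooth for $\theta>T-k$, so Lemma \ref{jump} remains valid. Let $\mathsf u_\theta$ be the conditional expectation of the new $O$ given $\mathcal F_\theta$. Between observation times it is a smooth function of $H(\theta)$, with earlier values of $H$ as parameters, and its derivatives $\nabla^a\mathsf u_\theta$ are martingales. By It\^o's formula, for smooth $P$ with bounded derivatives,
\[
\partial_\theta\E\langle\nabla^a\mathsf u_\theta,\nabla^aP\rangle=\E\langle\nabla^{a+1}\mathsf u_\theta,\nabla^{a+1}P\rangle+\E\langle\nabla^a\mathsf u_\theta,\nabla^a\mathcal LP\rangle .
\]
Iterating,
\[
\varphi^{(l)}(\theta)=\sum_{a=0}^l\binom la\,\E\langle\nabla^a\mathsf u_\theta,\nabla^a\mathcal L^{l-a}\Theta\rangle .
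\]
Let $e=\min(k,\min_m|\theta-\theta_m|)$. By \eqref{Herm}, $\E|\nabla^a\mathsf u_\theta|^2\le a!\,e^{-a}$. In the term $a=0$, $\mathsf u_\theta$ is centred given $\mathcal F_{T-k}$. So the conditional Poincar\'e inequality bounds that term by $(2k\,\E|\nabla\mathcal L^l\Theta|^2)^{1/2}$. With \eqref{Thb} we obtain
\[
|\varphi^{(l)}(\theta)|\le C_N^j\,l!\,k^{j-l}(k/e)^{l/2}\qquad\text{for }l\le3^N(j+1),\ |\theta-T|<k .
\]
At $\theta_\pm=T\pm k/2$ we have $e\ge k/4$, and so $|\mathcal T(\theta_\pm)|\le C_N^jT^j$. Lemma \ref{Taylor}, in the variable $(\theta-T)/k$, gives $|\varphi^{(j+1)}|\le C_N^j(j+1)!/k$ on $[\theta_-,\theta_+]$. Finally, $\mathcal T'=(-\theta)^j\varphi^{(j+1)}/j!$ between the jumps. By Lemma \ref{jump},
\[
T^j|\D_j(O)|=\Bigl|\mathcal T(\theta_+)-\mathcal T(\theta_-)-\int_{\theta_-}^{\theta_+}\frac{(-\theta)^j}{j!}\varphi^{(j+1)}(\theta)\,d\theta\Bigr|\le C_N^jT^j .\qedhere
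\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection*{Interpolation}
Suppose that $k\ge k_1$ and that $\delta$ is small. Then $\beta\le\delta^{1/6}$ is small as well. For $s\in[0,1]$ put
\[
F_s(\z):=F(s\z)\exp\bigl((1-s^3)\alpha\z^3/3-(1-s^4)\sigma\z^4/4\bigr),\qquad P_s:=P_{K^{F_s}} .
\]
Thus $F_1=F$ and $F_0=e^{\Phi_0}$.

Take the numbers $sb_j$, together with $m$ copies of each of $((1-s^3)\alpha/m)^{1/3}$ and $\pm((1-s^4)\sigma/2m)^{1/4}$. Move them slightly so that they are distinct and non-zero. For large $m$ the resulting products are admissible, with $\max|b_j|\le2\delta^{1/6}$, and they converge to $F_s$ on $\Sigma\cup\Gamma$. By Lemma \ref{contour} and dominated convergence, the kernels $K^F$ and $R_\eta$ converge uniformly on $\mathcal W$. Hence $P_s$ is a probability measure. Moreover \eqref{Rbound} and Propositions \ref{rough} and \ref{sharp} hold for $F_s$ and its derivatives $\D^s_\eta$. We have
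\begin{equation}\label{interp}
P_1-P_0=\int_0^1\D^s_{\eta_s}\,ds,\qquad \eta_s:=\partial_s\log F_s .
\end{equation}

Let $\tilde p_3=p_3-\alpha$, $\tilde p_4=p_4-\sigma$, and $\tilde p_l=p_l$ for $l\ge5$. With $J=\lfloor k\rfloor-1$,
\begin{equation}\label{eta}
\eta_s(\z)=\sum_{l=3}^J(-s)^{l-1}\tilde p_l\,\z^l+\eta_s^{\rm tail}(\z),\qquad \eta_s^{\rm tail}(\z)=(-s)^J\sum_j\frac{(b_j\z)^{J+1}}{1+sb_j\z}.
\end{equation}
Here $|\tilde p_l|\le\delta$ for $l\le6$ and $|\tilde p_l|\le\delta\beta^{l-6}$ for $l\ge6$. On the contours $|1+sb_j\z|\ge1/4$. Therefore
\[
\|\eta_s\|_*\le C\delta,\qquad \|\eta_s^{\rm tail}\|_*\le4\delta\beta^{J-5}.
\]

\subsection*{The upper bounds}
Replace $(r,\alpha,\sigma)$ by $(Ar,A^3\alpha,A^4\sigma)$ with $A\ge1$. For both processes this multiplies $\tau$ by $A^2$ and $u$ by $A$. It multiplies $k$ by a factor in $[A^3,A^4]$, and $\delta$ by at most $A^6$. Taking for $A$ a large absolute constant, we may assume that $k\ge k_1$ and that the observation times satisfy $|\tau_m|\le\varepsilon k/2$. We may also assume that $\delta$ is small, depending on $N$ in part (1), since $d_N\le1$.

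Part (3) follows at once from \eqref{interp} and Proposition \ref{rough}. For part (1), apply Proposition \ref{sharp} to the monomials in \eqref{eta} and Proposition \ref{rough} to the tail:
\[
\|\D^s_{\eta_s}\|\le\sum_{l=3}^JC_N^l|\tilde p_l|+4e^{Ck}\delta\beta^{J-5}\le C_N\delta,
\]
provided $\beta$ is small enough in terms of $N$. \qed

\subsection*{The lower bound}
If part (2) fails, there is a sequence with $k\to\infty$, $\delta\to0$ and $d_1/\delta\to0$. Pass to a subsequence along which
\[
\Phi_0/k\to\Phi_\infty,\qquad \frac1\delta\sum_{l=3}^6(-1)^{l-1}\tilde p_l\frac{\z^l}l\to\eta_\infty .
\]
Both limits are non-zero real polynomials divisible by $\z^3$. We construct a linear statistic whose mean moves by an amount of order $\delta$.

\smallskip\noindent\textbf{Step 1: the test function.}
Choose a small real $x_*$ with $\eta_\infty'(x_*)\Phi_\infty'''(x_*)\ne0$. For small $y>0$ put
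\[
\z_*=x_*+iy,\qquad \tau_*=\Im\Phi_\infty'(\z_*)/y,\qquad u_*=\Phi_\infty'(\z_*)-\tau_*\z_*\in\R .
\]
We may assume $|\tau_*|,|u_*|<\varepsilon/2$. We have $\Phi_\infty''(\z_*)-\tau_*=iy\Phi_\infty'''(x_*)+O(y^2)$. So on a small disc around $u_*$ the equation $\Phi_\infty'(\z)-\tau_*\z=z$ has an analytic solution $\z(z)$ with $\z(u_*)=\z_*$ and $\Im\z>0$. For $y$ small it satisfies
\[
\frac d{du}\Im\eta_\infty(\z(u))\Big|_{u_*}=\Im\frac{\eta_\infty'(\z_*)}{\Phi_\infty''(\z_*)-\tau_*}\ne0 .
\]
Hence there is a smooth $f$, supported in the disc, with
\[
\mu:=\frac1\pi\int f'(u)\,\Im\eta_\infty(\z(u))\,du\ne0 .
\]
Let $\Theta:=\sum_if(Y_i(k\tau_*)/k)$. By the resolvent formula in \eqref{HS} and Lemma \ref{conc}, the $L^4$ norm of $\Theta-\E\Theta$ is bounded uniformly over admissible $F$. The same then holds under every $P_s$.

\smallskip\noindent\textbf{Step 2: the derivative of the mean.}
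We claim that for each fixed $j$, along any sequence of admissible $F$ with $\beta\to0$,
\begin{equation}\label{Dlim}
\D_j(\Theta)\to\frac1\pi\int f'(u)\,\Im\z(u)^j\,du .
\end{equation}
Note that $k/T\to0$ and $\theta/T\to1$. Let $\mathsf f(x)=f(Tx/k\theta)$. By \eqref{Rj},
\[
\D_j(\Theta)=T^{-j}\sum_a\langle\phi_a,[\mathsf f,q_\theta^j]\psi_a\rangle,\qquad T^{-j}[\mathsf f,q_\theta^j]=\frac1k\sum_{l<j}f_l(x/k)(-\partial)^l,
\]
where $f_{j-1}\to jf'$ and the other $f_l$ tend to $0$ in $C_c^\infty$.

By \eqref{Lag}, at equal times
\[
\sum_a\phi_a(x)\psi_a(x')=\E\sum_i\delta(x-x_i)\frac{D_\theta(x')}{(x'-x_i)D_\theta'(x_i)}.
\]
So the $l$-th term of $\D_j(\Theta)$ equals
\[
\frac{(-1)^l}{(l+1)k}\,\E\sum_if_l(x_i/k)\frac{D_\theta^{(l+1)}(x_i)}{D_\theta'(x_i)}=\frac{(-1)^{l+1}}{\pi(l+1)}\int\bar\partial\tilde f_l(z)\;\E\frac{D_\theta^{(l+1)}}{D_\theta}(kz)\,d^2z .
\]
Here $\tilde f_l$ is an almost analytic extension of high order, supported in the disc.

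For $z$ in the upper half of the disc, apply Lemma \ref{mean} with $\w=\z(z)$. With \eqref{Herg} and Lemma \ref{conc} it shows that $g_\theta(kz)\to-\z(z)$ in every $L^p$. The ratio $D_\theta^{(l+1)}/D_\theta$ is $g_\theta^{l+1}$ plus a polynomial in $g_\theta$ and its derivatives, each term of which contains a derivative. Furthermore,
\[
|g_\theta^{(m)}(kz)|\le\frac{m!\,|g_\theta(kz)|}{(k|\Im z|)^m},\qquad |g_\theta(kz)|\le\frac{C|g_\theta(ik)|}{|\Im z|}.
\]
Dominated convergence and Stokes' theorem in the two half-planes now give \eqref{Dlim}. Since the sequence of admissible functions was arbitrary, \eqref{Dlim} holds for $\D^s_j$ uniformly in $s$.

\smallskip\noindent\textbf{Step 3: truncation.}
We have $\D^s_l(1)=0$. So Proposition \ref{sharp} gives $|\D_l^s(\Theta)|\le C^l$ for $l\le J$, with constants that may now depend on $f$. The tail in \eqref{eta} contributes $\int f(u/k)R_{\eta_s^{\rm tail}}(u,u)\,du=O(\delta)$, by \eqref{Rbound}. Thus $P_s(\Theta)-P_0(\Theta)=O(\delta)$, and $\Theta_0:=\Theta-P_0(\Theta)$ is bounded in $L^4(P_s)$ uniformly in $s$.

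Let $O$ be $\Theta_0$ truncated at the levels $\pm B$. Then $\|O-\Theta_0\|_{L^2(P_s)}\le C/B$, and so
\[
|\D^s_l(O)-\D^s_l(\Theta)|\le C/B\qquad(l\le6).
\]
For fixed $B$, the terms $l\ge7$ and the tail in \eqref{eta} contribute $o(\delta)$ to $\D^s_{\eta_s}(O)$, because $\beta\to0$. Now \eqref{interp} and \eqref{Dlim} give
\[
2B\,d_1\ge|P_1(O)-P_0(O)|\ge\delta\bigl(|\mu|-C/B-o(1)\bigr).
\]
For large fixed $B$ this contradicts $d_1/\delta\to0$. \qed

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor1}]
In the Pearcey and transition cases $\delta=\delta^*(k)$. In the Airy case $p_4=\delta^*(k)$, and $p_4\le\delta\le3p_4$ whenever $p_4\le1$. So Theorem \ref{main} gives the upper bound, and also the lower bound when $\delta^*(k)\le c/3$.

By the scaling described in Section \ref{s5}, the windows increase with $r$ in the original coordinates. Hence $d_1$ increases with $k$. If $\delta^*(k)>c/3\ge\delta^*(k_0)$, apply the lower bound at the $k'\in[k_0,k]$ with $\delta^*(k')=c/3$.

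Under \eqref{NVass} we have $m_4\asymp1$ and $|a_3|\asymp|I_n|$, and $P:=\sum_j|b_j|^5=O(n^{-1/4}\lambda^5)$. If $P\le1$, then $|p_5|+p_6\le2P$. Since $\lambda\le\min\{k^{1/4},(k/|a_3|)^{1/3}\}$, this proves \eqref{unif}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Choose $r$ with $p_3=1$ in case (1), and with $p_4=1$ in cases (2) and (3). The rescaled and conjugated kernel of \cite{NV} is then exactly $\mathcal K(T+\tau_1,u;T+\tau_2,v)$, with $2\tau_i$ in place of $\tau_i$ in case (1). Its heat kernel part equals that of the limit.

On compact sets, the coordinate change \eqref{coord} and the prefactors in $\phi^\w$ and $\psi^\z$ alter the double integral by $O(1/T)$. Enlarge $r$ by a constant factor so that the window contains the given compact set. Then $K^F-\mathbb K^{\alpha,\sigma}=\int_0^1R_{\eta_s}ds=O(\delta)$ by \eqref{Rbound}. Finally, $p_3^2\le Tp_4$ and $p_4^2\le Tp_6$ show that $1/T=O(\delta)$ in all three cases. Under \eqref{NVass}, $|a_5|+a_6=O(n^{-1/4})$ as in the previous proof.
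\end{proof}

\end{document}
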